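\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Hitting shrinking targets greedily]{Hitting shrinking targets
  greedily on typical self-affine fractals}
\author{Claude}
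\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Koivusalo and Ram\'irez on
  the Hausdorff dimension of shrinking target sets in typical
  self-affine fractals. The measure needed for the lower bound comes
  from a single greedy rule. The proof works for every centre and
  every sequence of target lengths.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a map of a space $X$ to itself, and let $B_1,B_2,\dots$ be
subsets of $X$. The {\bf shrinking target problem} asks how large the
{\bf recurring set}
\[
  \{x\in X : F^k(x)\in B_k \text{ for infinitely many } k\}
\]
is. When the targets shrink quickly this set is null for the natural
measures, and one turns to Hausdorff dimension. The dimension theory
began with the work of Hill and Velani~\cite{HV} on Julia sets, and
is surveyed in~\cite{HHL}.

We are concerned with a non-conformal case. Affine contractions
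$f_i=T_i+a_i$ of $\RR^d$, $i=1,\dots,m$, determine a {\bf self-affine
  fractal}, namely the nonempty compact set $E_{\ba}$ with
$E_{\ba}=\bigcup_i f_i(E_{\ba})$. Falconer~\cite{F88} and
Solomyak~\cite{Sol} computed its dimension for almost every
$\ba=(a_1,\dots,a_m)$ when $\|T_i\|<\frac12$. Koivusalo and
Ram\'irez~\cite{KR} did the same for the recurring set, with cylinders
as targets. Roughly, their result is this.

\begin{main}[Informal statement of Theorem~\ref{thm}]
  If the singular value function is quasi-multiplicative, then for
  almost every $\ba$ the dimension of the recurring set is the zero of
  a pressure function built from the targets.
\end{main}

The theorem has since been extended. B\'ar\'any and
Troscheit~\cite{BT} allow moving targets, replace a limit by a lower
limit, and need quasi-multiplicativity only up to a connecting word of
fixed length; see~\cite{MP} for systems with that property. Koivusalo,
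Liao, Morris and Rams~\cite{KLMR} treat completely reducible systems
and path-dependent targets with typical centres.

In each of \cite{KR,BT,KLMR} the work lies in the lower bound, which
comes from a measure on a Cantor set of recurring points. In~\cite{KR}
and~\cite{BT} one selects a very sparse sequence of hitting times,
forces a hit at each of them, takes a weak limit of measures, and then
estimates the combined effect of all the earlier hits at every scale.

In this note no hitting times are selected. We write down independent
random blocks of letters, and after each block we ask whether some
target can be hit while keeping the singular value function above
$2^np_n$, where $p_n$ is the probability of the $n$ blocks drawn so
far. If it can, we hit it. The inequality needed for the energy
estimate is thus built into the rule, and the energy is bounded by
$\sum 2^{-n}$ up to a constant. The rule cannot wait forever, because
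waiting improves the inequality exponentially fast. This is the whole
of Lemma~\ref{lem:greedy}. It requires no sparse sequence, no limit of
measures, no bookkeeping of earlier hits and no second exponent.

Several ingredients are borrowed. Blocks of fixed length weighted by
the singular value function are used in~\cite{BT}. Inserting
prescribed words into a free sequence is an old device, found for
instance in Feng and Wu~\cite{FW}. Comparing the mass of a set with
the size of the target inside it is the idea behind the mass
transference principle~\cite{BV}. The upper bound, and the passage
from symbolic to Euclidean energy, follow~\cite{F88} just as they do
in~\cite{KR}. Our contribution is to let the blocks decide when the
insertions happen.

In \S\ref{sec:further} we observe that the same rule copes with
connecting words of bounded length. We also show by an example that
quasi-multiplicativity cannot simply be dropped, which answers a
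question from~\cite{KR}.

\section{Fractals, symbolic dynamics, and targets}

\subsection{The coding}

Throughout, $m\ge2$ and $T_1,\dots,T_m$ are invertible linear
contractions of $\RR^d$. Put $\cA=\{1,\dots,m\}$ and let $\sigma$ be
the shift on $\cA^\NN$. The fractal $E_{\ba}$ is the image of the
continuous map
\[
  \pi_{\ba}\colon\cA^\NN\to\RR^d,\qquad
  \pi_{\ba}(\bi)=\lim_{n\to\infty}f_{i_1}\circ\dots\circ f_{i_n}(0).
\]

\subsection{The recurring set}

Fix a centre $\bj\in\cA^\NN$ and positive integers $\ell_k$, and let
$w_k$ be the word formed by the first $\ell_k$ letters of $\bj$. The
symbolic recurring set is
\[
  R(\bj)=\{\bi\in\cA^\NN : \sigma^k(\bi) \text{ begins with } w_k
  \text{ for infinitely many } k\},
\]
and our object of study is $\pi_{\ba}(R(\bj))$. A {\bf hitting word}
is a word of the form $uw_k$, where $u$ has length $k\ge1$. So
$\bi\in R(\bj)$ exactly when infinitely many prefixes of $\bi$ are
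hitting words.

\section{Notation}

\begin{itemize}
\item $\abs{u}$ is the length of a finite word $u$, and $uv$ is a
  concatenation.
\item $[u]$ is the set of sequences with prefix $u$, and $\bi|_n$ is
  the prefix of $\bi$ of length $n$.
\item $\bi\wedge\bi'$ is the longest common prefix of $\bi$ and
  $\bi'$.
\item $T_u=T_{u_1}\cdots T_{u_n}$ and
  $f_u=f_{u_1}\circ\dots\circ f_{u_n}$ for $u=u_1\dots u_n$. The empty
  word gives the identity.
\item To \emph{pad} a word is to append $1$'s until it has a
  prescribed length.
\item $x\gtrsim y$ means $x\ge cy$ for a constant $c>0$, and
  $x\asymp y$ means $x\gtrsim y\gtrsim x$.
\end{itemize}

\section{The singular value function}

Let $\alpha_1\ge\dots\ge\alpha_d>0$ be the singular values of $T_u$.
For $0<s\le d$ and $r=\lceil s\rceil$, set
\[
  \phi^s(u)=\alpha_1\cdots\alpha_{r-1}\,\alpha_r^{\,s-r+1}.
\]
Also set $\phi^0(u)=1$, and $\phi^s(u)=\abs{\det T_u}^{s/d}$ for
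$s>d$. Write $\alpha_-=\min_i\|T_i^{-1}\|^{-1}$ and
$\alpha_+=\max_i\|T_i\|$. We use the following standard properties
(see~\cite{F88}), valid for all words $u,v$ and all $s,\delta\ge0$:
\begin{gather}
  \alpha_-^{s\abs{v}}\,\phi^s(u)\le\phi^s(uv)\le\phi^s(u)\phi^s(v),
  \label{eq:words}\\
  \alpha_-^{\delta\abs{u}}\,\phi^s(u)\le\phi^{s+\delta}(u)\le
  \alpha_+^{\delta\abs{u}}\,\phi^s(u).\label{eq:exponent}
\end{gather}
In particular $\phi^s\le1$. Translations enter the lower bound only
through the transversality estimate on which the earlier proofs also
rely. It says nothing about targets.

\begin{lemma}[{Falconer \cite[Lemma 3.1]{F88}, Solomyak
    \cite[Proposition 3.1]{Sol}}]\label{lem:trans}
  Let $\alpha_+<\frac12$, let $s\in(0,d)$ be a non-integer, and let
  $\rho>0$. There is $c<\infty$ such that for all $\bi\ne\bi'$,
  \[
    \int_{\abs{\ba}\le\rho}
    \frac{d\ba}{\abs{\pi_{\ba}(\bi)-\pi_{\ba}(\bi')}^s}
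    \le\frac{c}{\phi^s(\bi\wedge\bi')}.
  \]
\end{lemma}

\section{The theorem and its proof}

Define the pressure of the targets and its critical exponent by
\[
  P(s)=\limsup_{k\to\infty}\frac1k\log\sum_{\abs{u}=k}\phi^s(uw_k),
  \qquad s_0=\inf\{s\ge0 : P(s)<0\}.
\]

\begin{theorem}\label{thm}
  Suppose that $\max_i\|T_i\|<\frac12$, and that for each $s\in(0,d)$
  there is $D\in(0,1)$ with
  \begin{equation}\label{eq:qm}
    \phi^s(uv)\ge D\,\phi^s(u)\phi^s(v)
    \quad\text{for all finite words } u,v.
  \end{equation}
  Then for every centre $\bj$ and every sequence $(\ell_k)$,
  \[
    \dim_{\cH}\pi_{\ba}(R(\bj))=\min\{s_0,d\}
    \quad\text{for Lebesgue almost every } \ba\in\RR^{dm}.
  \]
  If $\ell_k=O(k)$, then $s_0$ is positive and is the only zero of
  $P$. If $\ell_k/k\to\infty$, then $s_0=0$.
\end{theorem}

\begin{remark*}
  This contains \cite[Theorem 1]{KR}, where one also assumes that
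  $\frac1k\log\phi^s(w_k)$ converges in $[-\infty,0]$. Indeed,
  \eqref{eq:qm} then makes the upper limit defining $P$ a limit, so
  the two pressures agree. Since $-\log\phi^s(w_k)\asymp\ell_k$ for
  $s>0$, a finite limit forces $\ell_k=O(k)$ and an infinite one
  forces $\ell_k/k\to\infty$. In the first case the unique zero exists
  for the given $\bj$, so no ergodic measure is needed. In the second
  case $P$ jumps from $\log m$ to $-\infty$, and its zero must be read
  as $0$, as in \cite[Corollary 2]{KR}. The minimum with $d$ is
  implicit in~\cite{KR}, where $\phi^s$ is defined only for $s\le d$.
\end{remark*}

\subsection{Existence and uniqueness of the zero}

\begin{lemma}\label{lem:zero}
  The number $s_0$ is finite, $P(s)>0$ for $0\le s<s_0$, and $P(s)<0$
  for $s>s_0$. The last two assertions of Theorem~\ref{thm} hold.
\end{lemma}

\begin{proof}
  We have $P(0)=\log m>0$, and
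  $P(s+\delta)\le P(s)+\delta\log\alpha_+$ by~\eqref{eq:exponent}.
  This gives the first sentence. If $\ell_k\le Lk$ for all $k$,
  then~\eqref{eq:exponent} also gives
  $P(s+\delta)\ge P(s)+\delta(1+L)\log\alpha_-$. So $P$ is finite and
  continuous, and $s_0>0$ is its only zero. If $\ell_k/k\to\infty$,
  then the bound
  $\sum_{\abs{u}=k}\phi^s(uw_k)\le m^k\alpha_+^{s\ell_k}$ gives
  $P(s)=-\infty$ for all $s>0$.
\end{proof}

\subsection{Upper bound}

This is the usual covering argument.

\begin{lemma}\label{lem:upper}
  Let $0<s\le d$, and let $\Gamma$ be a set of words with
  $\sum_{q\in\Gamma}\phi^s(q)<\infty$. For every $\ba$, the sequences
  having infinitely many prefixes in $\Gamma$ are mapped by
  $\pi_{\ba}$ to an $\cH^s$-null set.
\end{lemma}

\begin{proof}
  Let $r=\lceil s\rceil$ and $E_{\ba}\subset B(0,M)$. The set
  $\pi_{\ba}[q]=f_q(E_{\ba})$ lies in a box with sides $2M\alpha_i$,
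  where the $\alpha_i$ are the singular values of $T_q$. It is
  therefore covered by at most
  $(2M+1)^d\prod_{i<r}(\alpha_i/\alpha_r)$ cubes of side
  $\alpha_r\le\alpha_+^{\abs{q}}$. The $s$th powers of their diameters
  add up to at most a constant times $\phi^s(q)$. Use these cubes for
  all $q\in\Gamma$ with $\abs{q}\ge n$, and let $n\to\infty$.
\end{proof}

\subsection{Lower bound}

In the next lemma the integrand is taken to be $\infty$ when
$\bi=\bi'$.

\begin{lemma}\label{lem:greedy}
  If $P(s)>0$ and~\eqref{eq:qm} holds at $s$, then some compact subset
  of $R(\bj)$ carries a Borel probability measure $\mu$ with
  \[
    \iint\frac{d\mu(\bi)\,d\mu(\bi')}{\phi^s(\bi\wedge\bi')}<\infty.
  \]
\end{lemma}

\begin{proof}
  Write $\phi=\phi^s$ and $Z_k=\sum_{\abs{u}=k}\phi(u)$, so that
  $Z_{k+l}\le Z_kZ_l$. As $P(s)>0$, there is $\epsilon>0$ such that
  \[
    Z_k\,\phi(w_k)\ge e^{\epsilon k}
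  \]
  for infinitely many $k$, which we call \emph{good}. Fix a good $N$
  with $De^{\epsilon N}>2$. Since $\phi\le1$, we also have $DZ_N>2$.

  \smallskip
  \textbf{The rule.} Draw independent blocks $v_1,v_2,\dots$ from
  $\cA^N$, giving $v$ the probability $\phi(v)/Z_N$. Let
  $p_n=\phi(v_1)\cdots\phi(v_n)/Z_N^n$ be the probability of the first
  $n$ blocks drawn. Start with the empty word $q_0$, and define $q_n$
  as follows.
  \begin{itemize}
  \item If $q_{n-1}v_n$ is a prefix of a hitting word $h$ with
    $\phi(h)\ge2^np_n$, let $q_n$ be the first such $h$ in a fixed
    list of all words. Call $n$ a \emph{jump}.
  \item Otherwise let $q_n=q_{n-1}v_n$.
  \end{itemize}
  The words $q_n$ grow to a sequence $\bi$, and $\mu$ is the law of
  $\bi$. Since $q_n$ depends only on $v_1,\dots,v_n$, the sequence
  $\bi$ depends continuously on the blocks, and its possible values
  form a compact set.

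  Put $r_n=\phi(q_n)/(2^np_n)$. At a jump $r_n\ge1$, and at any other
  step~\eqref{eq:qm} gives
  \begin{equation}\label{eq:gain}
    r_n\ge\tfrac12DZ_N\,r_{n-1}.
  \end{equation}
  As $r_0=1$ and $DZ_N>2$, it follows that
  \begin{equation}\label{eq:invariant}
    \phi(q_n)\ge2^np_n\quad\text{for all } n\ge0.
  \end{equation}

  \smallskip
  \textbf{Every outcome lies in $R(\bj)$.} It is enough to show that
  there are infinitely many jumps. Suppose that some outcome has only
  finitely many; implied constants may depend on this outcome. Then
  $\abs{q_n}-nN$ is eventually a nonnegative constant, and
  $r_n\gtrsim(DZ_N/2)^n$ by~\eqref{eq:gain}.

  Given a large good $k$, choose $n$ with
  $\abs{q_n}\le k<\abs{q_n}+N$. Then $k-nN$ is nonnegative and
  bounded, so $Z_N^n\gtrsim Z_k$. Pad $q_n$ to a word $u$ of length
  $k$, and let $h=uw_k$. By~\eqref{eq:qm} and~\eqref{eq:words} we have
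  $\phi(h)\gtrsim\phi(q_n)\phi(w_k)$. Hence
  \begin{equation}\label{eq:afford}
    \frac{\phi(h)}{2^np_n}\gtrsim r_n\,\phi(w_k)
    \gtrsim\Bigl(\frac D2\Bigr)^nZ_k\,\phi(w_k)
    \ge\Bigl(\frac{De^{\epsilon N}}2\Bigr)^n.
  \end{equation}
  The right side tends to infinity with $k$. So for all large good $k$
  the hitting word $h$, which extends $q_{n-1}v_n$, satisfies
  $\phi(h)\ge2^np_n$. This makes $n$ a jump for arbitrarily large $n$,
  a contradiction.

  \smallskip
  \textbf{The energy.} Run the rule twice independently, obtaining
  $\bi$ and $\bi'$. Almost surely the two runs differ in some block,
  because $p_n\le2^{-n}$ by~\eqref{eq:invariant}. If they share
  $v_1,\dots,v_n$ and differ in the next block, then $\bi\wedge\bi'$
  is $q_n$ followed by fewer than $N$ letters. By~\eqref{eq:words}
  and~\eqref{eq:invariant},
  $\phi(\bi\wedge\bi')\ge\alpha_-^{sN}2^np_n$. Both runs begin with
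  given blocks $v_1,\dots,v_n$ with probability $p_n^2$, so
  \[
    \iint\frac{d\mu(\bi)\,d\mu(\bi')}{\phi(\bi\wedge\bi')}
    \le\alpha_-^{-sN}\sum_{n=0}^\infty\ \sum_{v_1,\dots,v_n}
    \frac{p_n^2}{2^np_n}
    =\alpha_-^{-sN}\sum_{n=0}^\infty2^{-n}<\infty.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
  By Lemma~\ref{lem:zero}, only the dimension formula remains. If
  $s_0<s\le d$, then $P(s)<0$, so $\phi^s$ is summable over the
  hitting words. Lemma~\ref{lem:upper} gives
  $\dim_{\cH}\pi_{\ba}(R(\bj))\le\min\{s_0,d\}$ for every $\ba$.

  Now let $0<s<\min\{s_0,d\}$ be a non-integer. Then $P(s)>0$, and we
  take $\mu$ from Lemma~\ref{lem:greedy}. By Lemma~\ref{lem:trans} and
  Tonelli's theorem, for every $\rho>0$,
  \[
    \int_{\abs{\ba}\le\rho}\iint
    \frac{d\mu(\bi)\,d\mu(\bi')}
    {\abs{\pi_{\ba}(\bi)-\pi_{\ba}(\bi')}^s}\,d\ba<\infty.
  \]
  Thus for almost every $\ba$ the set $\pi_{\ba}(R(\bj))$ carries a
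  probability measure of finite $s$-energy, and so has dimension at
  least $s$ by \cite[Theorem 4.13]{Fbook}. Let $s$ increase to
  $\min\{s_0,d\}$ along a sequence.
\end{proof}

\section{Further observations}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm}.

First, as in \cite[Lemma 3]{KR}, the value $s_0$ is the same for
almost all $\bj$ with respect to any ergodic $\sigma$-invariant
probability measure. By Kingman's subadditive ergodic theorem, for
almost every $\bj$ and all rational $s>0$ the quantity
$\frac1n\log\phi^s(\bj|_n)$ tends to a limit $\chi(s)<0$ independent
of $\bj$. Then~\eqref{eq:qm} gives
\[
  P(s)=\lim_{k\to\infty}\frac1k\log\sum_{\abs{u}=k}\phi^s(u)
  +\chi(s)\liminf_{k\to\infty}\frac{\ell_k}k
\]
for these $s$, and these values determine $s_0$.

Second, the rule of Lemma~\ref{lem:greedy} does not care how a hitting
word is reached. This lets it absorb connecting words, whose length is
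fixed in~\cite{BT} and variable, for typical centres, in~\cite{KLMR}.

\begin{proposition}\label{prop:connect}
  Replace~\eqref{eq:qm} by the following condition: for each
  $s\in(0,d)$ there are $D\in(0,1)$ and $K\in\NN$ such that any words
  $u,v$ admit a word $c$ with $\abs{c}\le K$ and
  $\phi^s(ucv)\ge D\phi^s(u)\phi^s(v)$. If $(\ell_k)$ is
  non-decreasing, or if one can always take $\abs{c}=K$, then the
  conclusions of Theorem~\ref{thm} still hold.
\end{proposition}

\begin{proof}
  Condition~\eqref{eq:qm} was used only for~\eqref{eq:gain}
  and~\eqref{eq:afford}.

  For~\eqref{eq:gain}, let $N\ge K$ and let $q$ be a word. For each
  $z$ of length $N-K$, take a word $c$ connecting $q$ to $z$, and pad
  $cz$ to length $N$. A given block arises from at most $K+1$ words
  $z$, and $Z_{N-K}\ge Z_N/Z_K$. Therefore
  \[
    \sum_{\abs{v}=N}\phi(qv)\ge D'\phi(q)Z_N,
    \qquad\text{where }D'=\frac{D\alpha_-^{sK}}{(K+1)Z_K}.
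  \]
  Choose a good $N\ge K$ with $D'e^{\epsilon N}>2$. Given the earlier
  blocks, draw $v_n=v$ with probability proportional to
  $\phi(q_{n-1}v)$, and let $p_n$ again be the probability of
  $(v_1,\dots,v_n)$. Then~\eqref{eq:gain} holds with $D'$ in place of
  $D$.

  For~\eqref{eq:afford}, choose $n$ with
  $\abs{q_n}\le k-K<\abs{q_n}+N$, pad $q_n$ to a word $u$ of length
  $k-K$, and take $c$ connecting $u$ to $w_k$. Under either assumption
  the hitting word $h=ucw_{\abs{uc}}$ is a prefix of $ucw_k$. So
  $\phi(h)\ge\phi(ucw_k)\gtrsim\phi(q_n)\phi(w_k)$,
  and~\eqref{eq:afford} follows with $D'$ in place of $D$. The energy
  estimate is unchanged.
\end{proof}

Third, Koivusalo and Ram\'irez ask whether their theorem survives the
removal of~\eqref{eq:qm}. By~\cite{KLMR} the formula holds for
completely reducible systems and typical centres when $\ell_k=k$, for
instance. In general it fails, because a hit can make the letters
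after it contract too strongly.

\begin{example*}
  Take $d=2$, $m=10$, $\ell_k=k$ and $\bj=111\dots$, which is typical
  for the ergodic measure $\delta_{\bj}$. Let
  \[
    T_1=\begin{pmatrix}1/20&1/20\\0&1/3\end{pmatrix},\qquad
    T_2=\dots=T_{10}=\begin{pmatrix}1/3&0\\0&1/20\end{pmatrix}.
  \]
  All the norms are below $\frac12$, and $\frac1k\log\phi^s(w_k)$
  converges by subadditivity. The matrix $S=\sum_iT_i$ is upper
  triangular with diagonal entries $A=61/20$ and $B=47/60$. Entry by
  entry,
  \[
    S^k\asymp\begin{pmatrix}A^k&A^k\\0&B^k\end{pmatrix},\qquad
    T_1^k\asymp\begin{pmatrix}20^{-k}&3^{-k}\\0&3^{-k}\end{pmatrix}.
  \]
  The norm of a nonnegative matrix is comparable to the sum of its
  entries, so
  \begin{align*}
    \sum_{\abs{u}=k}\phi^1(uw_k)&\asymp\|S^kT_1^k\|\asymp(A/3)^k,\\
    \sum_{\abs{u}=\abs{v}=k}\phi^1(uw_kv)&\asymp\|S^kT_1^kS^k\|
    \asymp(A^2/20)^k+(AB/3)^k.
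  \end{align*}
  The first line gives $P(1)=\log(61/60)>0$, so $s_0>1$ by
  Lemma~\ref{lem:zero}. The second is summable in $k$, because
  $A^2/20$ and $AB/3$ are both below $4/5$. Each point of $R(\bj)$ has
  infinitely many prefixes $uw_kv$ with $\abs{u}=\abs{v}=k$. By
  Lemma~\ref{lem:upper},
  \[
    \dim_{\cH}\pi_{\ba}(R(\bj))\le1<\min\{s_0,2\}
    \quad\text{for every }\ba.
  \]
\end{example*}

Two questions suggest themselves.
\begin{itemize}
\item For systems that are not completely reducible, is the typical
  dimension given by a pressure that also accounts for the letters
  following a hit?
\item Can a greedy rule be run when the targets are Euclidean balls,
  so that a hit is no longer described by a single word?
\end{itemize}

\end{document}
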